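\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
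\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hQ}{\widehat Q}
\newcommand{\oD}{\overline\Delta}
\newcommand{\oN}{\overline\nabla}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Parahoric Lie algebras and the Kostant Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Khoroshkin and Makedonskyi proved that the graded modules over a parahoric Lie algebra form a stratified category, and that its proper standard and costandard modules categorify the parasymmetric Macdonald polynomials at $t=0$ and $t=\infty$. We give a short proof of these results and of the accompanying Peter--Weyl theorem. It rests on a lower bound for the Kostant Laplacian with coefficients in a module whose weights lie in a ball. The proof is the same for all root systems and does not assume the Iwahori or the current algebra case.
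\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a simple complex Lie algebra $\fg$ and a set $J$ of nodes of its Dynkin diagram. These data determine a parabolic subalgebra $\fp_J\subset\fg$ and a parahoric algebra $\cP_J=\fp_J\oplus z\fg[z]$. They also determine the parasymmetric, or intermediate, Macdonald polynomials $E^J_\la(X,q,t)$, labeled by the $J$-antidominant weights $\la$ (see \cite{Sch}). For empty $J$ one gets the Iwahori algebra and the nonsymmetric Macdonald polynomials. For maximal $J$ one gets the current algebra and the symmetric ones. Feigin, Khoroshkin and Makedonskyi \cite{FKhM} connected the two sides by the three theorems below, and our aim is to prove all three directly.

The first theorem concerns the cyclic $\cP_J$-modules $D_\la$ and $U_\la$ given by the relations of Definition~\ref{def:modules}. Put $\la^*=-w_0^J\la$, where $w_0^J$ is the longest element of the Weyl group of $J$.

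\begin{theoremA}\label{thmA}
The coefficients of $E^J_\la(X,q,t)$ have no poles at $t=0$ and $t=\infty$, and
\[
E^J_\la(X,q,0)=\ch D_\la,\qquad E^J_\la(X^{-1},q^{-1},\infty)=\ch U_{\la^*}.
\]
\end{theoremA}

The second one concerns the categories $\fC^J$ and $\fC^{J\vee}$ of finitely cogenerated and finitely generated graded $\cP_J$-modules.

\begin{theoremA}\label{thmB}
Both $\fC^J$ and $\fC^{J\vee}$ are stratified, for the Cherednik order as well as for the dual Cherednik order. In particular, the embeddings $\fC^J_{\preceq\la}\subset\fC^J$ and $\fC^{J\vee}_{\preceq\la}\subset\fC^{J\vee}$ preserve all $\Ext$ groups. For the Cherednik order, the proper standard modules are the $D_\la$ and the proper costandard modules are the $U_{\la^*}^\vee$.
\end{theoremA}

Let $\Delta_\la$ and $\nabla_\la$ be the standard and costandard modules, and let $\cA_\la$ be the highest weight algebra, that is, the endomorphism algebra of $\nabla_\la$.

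\begin{theoremA}\label{thmC}
The bimodule of regular functions on the parahoric group $\mathbf P_J$ has a filtration with associated graded
$\bigoplus_\la(\Delta_\la\otimes_{\cA_\la}\nabla_\la^\vee)^\vee$.
\end{theoremA}

In \cite{FKhM} these summands are written as $\nabla_\la\otimes_{\cA_\la}(\Delta_\la^\vee)^o$. We read a tensor product of two cofree modules as the dual of the tensor product of their duals.

The proof in \cite{FKhM} restricts the modules to the Iwahori algebra and applies the Iwahori case \cite{FKhMO}. Both papers depend on generalized Weyl modules with characteristics and on their decomposition along paths in the quantum Bruhat graph \cite{FeMa,FMO,FKM}. The specializations in Theorem~\ref{thmA} are controlled there by the double affine Hecke algebra. The current algebra case goes back to \cite{CI,Kh}, and the Borel case to van der Kallen \cite{vdK}. For simply laced and twisted affine algebras there is also an approach through Demazure functors \cite{FKM,ChKa,Kat}.

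Our argument runs as follows. Let $\fn$ be the positive nilpotent part of the affine algebra, and let $M$ be the largest quotient of $\U(\fn)$ with weights in a ball $\{\ka\ge0\}$, where $\ka$ is a quadratic function. Since $\ka$ is positive inside the ball, $M$ has a Hermitian metric for which the Laplacian of the Chevalley--Eilenberg complex equals $\ka$ on $0$-chains. An induction on weights shows that the Laplacian is at least $\ka$ on all chains. So the higher homology of $M$ lies outside the ball (Theorem~\ref{thm:vanishing}). A reflection argument gives the defining relations of $M$ (Theorem~\ref{thm:relations}), and for suitable balls these are the relations of \cite{FKhM}. The rest is formal.

We make two remarks on what is borrowed.

First, the results we quote are classical: the PBW theorem, the theory of finite-dimensional representations including Kostant's homology theorem, basic facts on the Bruhat order, and formula \eqref{eq:kostant} for the Laplacian with \emph{trivial} coefficients. Nothing is assumed about Weyl or Demazure modules. The existence of $E^J_\la$ for generic $t$ is needed only to state Theorem~\ref{thmA}.

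Second, several ideas have predecessors. Laplacians in Lie algebra homology come from Kostant \cite{Ko} and Garland \cite{Ga}, and vanishing theorems of Nakano type were developed in this setting by Teleman \cite{Te}. The recursion defining our metric is modeled on the Casimir recursion for the inverse Shapovalov form \cite{ABRR}. Ordering weights by their length is a device of \cite{vdK}, and presentations like Theorem~\ref{thm:relations} are known for Demazure modules \cite{Jo,Po}. Section~\ref{sec:main} uses standard arguments for highest weight categories \cite{CPS,Ri} and the Gram--Schmidt argument of \cite{Kh,FKhM}. To our knowledge, Theorem~\ref{thm:vanishing} and its proof are new.

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:ball} contains the two theorems on modules with weights in a ball, and Section~\ref{sec:standard} applies them to the standard modules. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} are deduced in Section~\ref{sec:main}.

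\section{Parahoric algebras, categories and polynomials}\label{sec:setup}

This section collects the definitions and the standard facts used later.

\subsection{Roots and weights}
Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ have rank $n$, roots $\Phi=\Phi_+\sqcup\Phi_-$, highest root $\theta$, weight and root lattices $P\supset Q$, and Weyl group $W$. We normalize the invariant form by $(\theta,\theta)=2$. Put
\[
\fn=\fn_+\oplus z\fg[z],\qquad \cU=\U(\fn).
\]
These are graded by $\hQ=Q\oplus\bZ\delta$, and the weights of $\cU$ form the monoid $\hQ_+$ generated by $\al_0=\delta-\theta,\al_1,\dots,\al_n$. We write $\hgt$ for the height and $\deg$ for the coefficient of $\delta$. The form is extended by $(\delta,\cdot)=0$, and $\beta^\vee=2\beta/(\beta,\beta)$ for a real root $\beta$.

Let $e_i,h_i,f_i\in\fg[z,z^{-1}]$, $0\le i\le n$, be the Chevalley generators. For $I=J$ or $I=\{i\}$, let $\fs_I$ be the semisimple algebra generated by the $e_i,f_i$ with $i\in I$. Then $\fn=\fn_I\oplus\fr_I$, where $\fn_I=\fn\cap\fs_I$ and $\fr_I$ is the sum of the remaining root spaces. The algebra $\fs_I$ normalizes $\fr_I$. We have $\cP_J=\fl\oplus\fr$ with $\fl=\fh+\fs_J$ and $\fr=\fr_J$. Let $\Phi_J=\Phi_{J+}\sqcup\Phi_{J-}$ and $W^J$ be the roots and the Weyl group of $\fl$, and let $P_J^-$ be the set of $J$-antidominant weights.

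\subsection{The two orders}
For $\la\in P$ let $\la_-$ be the antidominant weight in $W\la$, and let $\sigma_\la\in W$ be the shortest element with $\la=\sigma_\la\la_-$. In the \emph{Cherednik order}, $\mu\prec_+\la$ means that either $\mu_->\la_-$ in the dominance order, or $\mu_-=\la_-$ and $\sigma_\mu>\sigma_\la$ in the Bruhat order. The \emph{dual order} $\prec_-$ is obtained by reversing the last inequality. Let $\bar\la$ be the $J$-antidominant weight in $W^J\la$. We use three standard facts (see \cite[Chapter 2]{BB} for the last two).
\begin{itemize}
\item[(O1)] If $\mu\in\la+Q$ lies in the convex hull of $W\la$ but not in $W\la$, then $\mu\prec_\pm\la$.
\item[(O2)] If $\al\in\Phi_+$ and $(\la,\al)<0$, then $s_\al\la\prec_+\la$ and $\la\prec_-s_\al\la$. These relations generate the two orders on an orbit.
\item[(O3)] If $\mu\preceq_\pm\la$, then $\bar\mu\preceq_\pm\bar\la$.
\end{itemize}
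Hence the involution $\la\mapsto\la^*=\overline{-\la}$ of $P_J^-$ interchanges the two orders. One can also order each orbit by dominance. This refines the orders above, and our arguments cover these refinements without change.

\subsection{Categories}
Let $\fM$ be the category of $\bZ$-graded $\cP_J$-modules that are sums of finite-dimensional $\fl$-modules with $\fh$-weights in $P$. Its simple objects are the shifts $L_\la\{k\}$ of the irreducible $\fl$-modules $L_\la$ of lowest weight $\la\in P_J^-$. The modules $\bP_\la=\U(\cP_J)\otimes_{\U(\fl)}L_\la$ are projective. We call $\la$ a \emph{constituent} of $M$ if $L_\la$ occurs in $M$ in some degree. Vanishing of $\Hom$ or $\Ext$ always refers to all grading shifts.

Let $M^\vee$ be the sum of the duals of the graded isotypic components of $M$, so that $L_\la^\vee=L_{\la^*}$. The standard resolution gives
\begin{equation}\label{eq:sym}
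\Ext^p(M,N^\vee\{k\})=\bigl(H_p(\cP_J,\fl;M\otimes N)_{\deg=k}\bigr)^*=\Ext^p(N,M^\vee\{k\}).
\end{equation}

Call $M$ \emph{bounded} if its $(P\oplus\bZ\delta)$-weight spaces are finite-dimensional and its weights lie in finitely many translates of $\hQ_+$. Nakayama's lemma holds for such $M$, and $M$ has a minimal projective resolution with terms $\U(\fr)\otimes H_p(\fr,M)$. Thus $\Ext^p(M,L_\mu)\neq0$ exactly when $\mu$ is a constituent of $H_p(\fr,M)$, and
\begin{equation}\label{eq:minimal}
\Ext^p(M,N)=0\quad\text{if $H_p(\fr,M)$ and $N$ have no common constituent.}
\end{equation}

\begin{lem}\label{lem:HS}
For $\mu\in P_J^-$, the multiplicity of $L_\mu\{k\}$ in $H_p(\fr,M)$ is $\dim H_p(\fn,M)_{\mu+k\delta}$.
\end{lem}
\begin{proof}
Let $\rho_J$ be the half-sum of $\Phi_{J+}$. By Kostant's theorem \cite{Ko}, $H_a(\fn_J,L_\nu)$ has the weights $w(\nu-\rho_J)+\rho_J$ with $w\in W^J$ of length $a$, each once. Only $w=1$ gives a $J$-antidominant weight. So in weight $\mu+k\delta$ the Hochschild--Serre spectral sequence of $\fr\subset\fn$ reduces to $H_0(\fn_J,H_p(\fr,M))$.
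\end{proof}

Fix one of the two orders. For a finite lower set $\Sigma\subset P_J^-$, let $\fM_\Sigma$ consist of the modules with constituents in $\Sigma$, and let $M^\Sigma$ be the largest quotient of $M$ in $\fM_\Sigma$. The shifts of the $\bP_\la^\Sigma$, $\la\in\Sigma$, are projective generators of $\fM_\Sigma$. The \emph{standard module} is $\bP_\la^\Sigma$ for $\Sigma=\{\mu\preceq\la\}$. The \emph{proper standard module} is its largest quotient containing $L_\la$ only once. The (proper) costandard modules are defined dually. The category is \emph{stratified} if for every finite lower set $\Sigma$ the following hold.
\begin{itemize}
\item[(S1)] If $\la$ is maximal in $\Sigma$, then the standard and the costandard module are the projective cover and the injective hull of $L_\la$ in $\fM_\Sigma$.
\item[(S2)] $\Ext^\bullet_{\fM_\Sigma}(M,N)=\Ext^\bullet_{\fM}(M,N)$ for all $M,N\in\fM_\Sigma$.
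\end{itemize}

The categories $\fC^{J\vee}$ and $\fC^J$ of \cite{FKhM} are full subcategories of $\fM$ cut out by finiteness conditions. Their $\Ext$ groups are computed from resolutions by sums of shifted $\bP_\la$, respectively by the duals of such sums. The same holds for their truncations, with $\bP_\la^\Sigma$ in place of $\bP_\la$. These modules are projective, respectively injective, in $\fM$ or $\fM_\Sigma$, so the finiteness conditions do not affect $\Ext$. It is therefore enough to prove Theorem~\ref{thmB} for $\fM$.

\subsection{Parasymmetric Macdonald polynomials}
Write $[f]_1$ for the constant term in $X$, and put
\[
\Omega=\prod_{k\ge1}\prod_{\al\in\Phi}\frac{1-q^kX^\al}{1-tq^kX^\al}
\prod_{\al\in\Phi_+\cup\Phi_{J-}}\frac{1-X^\al}{1-tX^\al}\in\bZ[P][[q,t]].
\]
Up to a constant factor, the parasymmetric pairing on $\bQ(q,t)[P]^{W^J}$ is
\[
\langle f,g\rangle^J=[f(X,q,t)\,g(X^{-1},q^{-1},t^{-1})\,\Omega]_1 .
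\]
The polynomials $E_\la^J$, $\la\in P_J^-$, are defined by
\begin{equation}\label{eq:E}
E_\la^J=\chi_\la+\sum_{\nu\prec_+\la}a_\nu(q,t)\chi_\nu,\qquad
\langle E^J_\la,E^J_\mu\rangle^J=0\quad(\la\ne\mu),
\end{equation}
where $\chi_\nu=\ch L_\nu$ (see \cite{Sch,FKhM}). By (O1), using the $W^J$-orbit sums instead of the $\chi_\nu$ gives the same definition.

\section{Modules with weights in a ball}\label{sec:ball}

In this section we work with $\hQ$-graded $\fn$-modules. For a linear function $y$ on $\hQ\otimes\bR$ put
\[
\ka_y(\gamma)=y(\gamma)-\tfrac12(\gamma,\gamma),\qquad
M(y)=\cU\Big/\sum_{\ka_y(\eta)<0}\cU\,\cU_\eta ,
\]
and let $v\in M(y)$ be the class of $1$. So $M(y)$ is the largest quotient of $\cU$ on whose weights $\ka_y\ge0$. If $y=(x,\cdot)$, the condition $\ka_y(\gamma)\ge0$ says that the finite part of $\gamma$ lies in the ball with center $x$ whose boundary passes through $0$.

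\subsection{The vanishing theorem}
The invariant form and the compact involution give a Hermitian metric on $\fg$. We extend it to $\fn$ by $\langle az^j,bz^k\rangle=\delta_{jk}\langle a,b\rangle$. Choose an orthonormal basis $a_1,a_2,\dots$ of root vectors of $\fn$, and declare the wedge monomials orthonormal in $\Lambda\fn$. Let $\pa_0$ be the Chevalley--Eilenberg boundary on $\Lambda\fn$. The formula of Kostant and Garland (\cite{Ko,Ga}, \cite[\S3.4]{Ku}) states that
\begin{equation}\label{eq:kostant}
\pa_0\pa_0^*+\pa_0^*\pa_0=\rho(\eta)-\tfrac12(\eta,\eta)\quad\text{on }(\Lambda\fn)_\eta,
\end{equation}
where $\rho$ is the linear function with $\rho(\al_i^\vee)=1$ for $0\le i\le n$.

\begin{thm}\label{thm:vanishing}
If $p\ge1$ and $\ka_y(\gamma)\ge0$, then $H_p(\fn,M(y))_\gamma=0$.
\end{thm}

\begin{proof}
We may assume $\gamma\ne0$, and we consider only the finitely many weights of height at most $\hgt\gamma$. Adding a small positive multiple of $\hgt$ to $y$ does not change $M=M(y)$ in these weights. So we may assume that $\ka=\ka_y$ is positive at $\gamma$ and at all nonzero weights of $M$.

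Let $C_p=\Lambda^p\fn\otimes M$. We regard $\ka$ as the operator that multiplies the component of total weight $\eta$ by $\ka(\eta)$. Let $\ve_j$ be exterior multiplication by $a_j$, and let $\iota_j=\ve_j^*$. With the appropriate sign of $\pa_0$, the boundary of $C_\bullet$ is
\[
\pa=\pa_0\otimes1+\sum_j\iota_j\otimes a_j .
\]
All such sums are finite in each weight.

\emph{Step 1: the metric.} We define a metric on $M$, with orthogonal weight spaces, by induction on height. Put $\|v\|=1$. If $\eta\ne0$ is a weight of $M$, then $\pa\colon(C_1)_\eta\to M_\eta$ is surjective, and its source already has a metric. Give $M_\eta$ the quotient Hermitian form multiplied by the positive number $\ka(\eta)$. Then $\pa\pa^*=\ka(\eta)$ on $M_\eta$. Hence the Laplacian $\Box=\pa\pa^*+\pa^*\pa$ satisfies
\begin{equation}\label{eq:box0}
\Box=\sum_ja_ja_j^*=\ka\quad\text{on }C_0=M.
\end{equation}

\emph{Step 2: the shape of the Laplacian.} We claim that there are operators $T_{ij}$ on $M$ such that
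\begin{equation}\label{eq:onebody}
\Box-\ka=\sum_{i,j}\ve_i\iota_j\otimes T_{ij}\quad\text{on all }C_p .
\end{equation}
Write $\{\,,\}$ for the anticommutator. Expanding $\{\pa,\pa^*\}$ gives
\begin{multline*}
\Box=\{\pa_0,\pa_0^*\}\otimes1+1\otimes\sum_ja_ja_j^*\\
+\sum_j\bigl(\{\pa_0,\ve_j\}\otimes a_j^*+\{\pa_0^*,\iota_j\}\otimes a_j\bigr)
+\sum_{i,j}\ve_i\iota_j\otimes[a_i^*,a_j].
\end{multline*}
By Cartan's formula, $\{\pa_0,\ve_j\}=\pm\,\mathrm{ad}\,a_j$. This operator and its adjoint $\{\pa_0^*,\iota_j\}$ are linear combinations of the $\ve_k\iota_l$. So the second line has the required form. By \eqref{eq:kostant} and \eqref{eq:box0}, the first line acts on $(\Lambda\fn)_\eta\otimes M_\nu$ by the scalar
\[
\rho(\eta)-\tfrac12(\eta,\eta)+\ka(\nu)=\ka(\eta+\nu)+\bigl(\rho(\eta)-y(\eta)+(\eta,\nu)\bigr).
\]
The last bracket is linear in $\eta$, so it is a sum of terms $\ve_j\iota_j\otimes(\text{a function of }\nu)$. This proves \eqref{eq:onebody}.

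For a set $S$ of $p-1$ indices, let $\iota_S\colon C_p\to C_1$ be the product of the $\iota_j$, $j\in S$. Then \eqref{eq:onebody} implies
\begin{equation}\label{eq:contract}
\langle(\Box-\ka)\xi,\xi\rangle=\sum_{|S|=p-1}\langle(\Box-\ka)\iota_S\xi,\iota_S\xi\rangle,\qquad\xi\in C_p,
\end{equation}
because both sides equal $\sum_{i,j}\langle T_{ij}\iota_j\xi,\iota_i\xi\rangle$.

\emph{Step 3: positivity.} We show that $\Box\ge\ka$ on $(C_p)_\eta$ for all $p$, by induction on $\hgt\eta$. For $p=0$ this is \eqref{eq:box0}. For $p\ge2$ it follows from \eqref{eq:contract}, since each $\iota_S\xi$ has a weight of smaller height.

Let $p=1$. If $\ka(\eta)\le0$, there is nothing to prove, since $\Box\ge0$. Suppose $\ka(\eta)>0$. The kernel $K$ of $\cU\to M$ is generated in weights where $\ka<0$, and $H_1(\fn,M)=K/\fn K$. So $H_1(\fn,M)_\eta=0$, and
\[
(C_1)_\eta=\pa(C_2)_\eta\oplus\pa^*(C_0)_\eta .
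\]
Since $\Box$ commutes with $\pa$ and $\pa^*$, each of its eigenvalues on $(C_1)_\eta$ is an eigenvalue on $(C_2)_\eta$ or on $(C_0)_\eta$. We have just seen that these are at least $\ka(\eta)$. This completes the induction.

In weight $\gamma$ we get $\Box\ge\ka(\gamma)>0$, so the complex is exact there.
\end{proof}

\subsection{Integrability}
The next lemma is what allows us to pass from $\fn$ to the parahoric algebra.

\begin{lem}\label{lem:int}
Let $I=J$ or $I=\{i\}$. Suppose that $m_i=\lfloor y(\al_i^\vee)\rfloor\ge0$ for $i\in I$. Then the action of $\fn$ on $M(y)$ extends to $\fs_I\ltimes\fr_I$, in such a way that $M(y)$ is a sum of finite-dimensional $\fs_I$-modules, $f_iv=0$, and $h_i$ acts in weight $\eta$ by $(\eta,\al_i^\vee)-m_i$.
\end{lem}

\begin{proof}
Since $\ka_y((m_i+1)\al_i)<0$, the module $M(y)$ is a quotient of
\[
F=\cU\Big/\sum_{i\in I}\cU e_i^{m_i+1}=\U(\fr_I)\otimes V,
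\]
where $V$ is the irreducible $\fs_I$-module of lowest weight $h_i\mapsto-m_i$. The module $F$ has the required extension.

Consider an irreducible graded $\fs_I$-submodule of $F$. Let $\gamma\in\hQ$ be the weight of its lowest vector, and let $\nu\in\sum_{i\in I}\bR\al_i$ be the $\fs_I$-weight of this vector. The weights of the submodule are of the form $\gamma+\eta$, with $\eta=\sum_{i\in I}k_i\al_i$, $k_i\ge0$ and $|\nu+\eta|\le|\nu|$. Hence
\[
\ka_y(\gamma+\eta)-\ka_y(\gamma)
=\tfrac12\sum_{i\in I}k_i|\al_i|^2\bigl(y(\al_i^\vee)-m_i\bigr)+\tfrac12\bigl(|\nu|^2-|\nu+\eta|^2\bigr)\ge0 .
\]
Let $F'$ be the sum of all such submodules with $\ka_y(\gamma)<0$. By the inequality, $F'$ contains all weight spaces of $F$ on which $\ka_y<0$. It is also generated by them over $\fn_I$. So the kernel of $F\to M(y)$ is $\cU F'=\U(\fr_I)F'$, which is $\fs_I$-stable.
\end{proof}

\subsection{Defining relations}
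For $0\ne\gamma\in\hQ$, let $\cR_\gamma\subset\cU_\gamma$ be the span of the products of root vectors whose roots are all proportional to $\gamma$. Thus $\cR_{k\beta}=\bC e_\beta^k$ for a real root $\beta$ of $\fn$, and $\cR_{k\delta}=\U(z\fh[z])_{k\delta}$. All other $\cR_\gamma$ are zero.

\begin{lem}\label{lem:wall}
Let $\gamma\ne0$ and $\ka_y(\gamma)=0$. Suppose that $y(\eta)$ is irrational for all $\eta\in\hQ\setminus\bQ\gamma$. Then $M(y)_\gamma=\cR_\gamma v$.
\end{lem}

\begin{proof}
Put $M=M(y)$. We may assume $\gamma\in\hQ_+$, and we use induction on $\hgt\gamma$.

Let $\gamma\in\bZ\delta$. Then $y(\delta)=0$, and $y(\beta)\ne0$ for all real roots $\beta$. The root vectors with $y(\beta)<0$ kill $v$. By the PBW theorem, $M$ is obtained from $\U(z\fh[z])v$ by applying root vectors with $y(\beta)>0$. The claim follows, since $y(\gamma)=0$.

Otherwise $(\gamma,\gamma)>0$, so $b=(\gamma,\al_i^\vee)>0$ for some $i$. The case $\gamma\in\bZ\al_i$ is trivial, so we may assume that $a=y(\al_i^\vee)$ is irrational. The claim reads
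\[
\cU_\gamma=\cR_\gamma+\sum_{\ka_y(\eta)<0}\cU_{\gamma-\eta}\,\cU_\eta .
\]
The function $y'=(\gamma,\cdot)-y$ also satisfies the hypotheses, and $\ka_{y'}(\gamma-\eta)=\ka_y(\eta)$. So the antipode of $\cU$ turns the claim for $y$ into the claim for $y'$. Since $a+y'(\al_i^\vee)=b>0$, we may assume $a>0$.

Put $m=\lfloor a\rfloor<a$ and apply Lemma~\ref{lem:int} with $I=\{i\}$. The element $h_i$ acts on $M_\gamma$ by $b-m$, and
\[
\ka_y(\gamma-k\al_i)=-\tfrac k2|\al_i|^2(a-b+k).
\]
If $b>m$, take $k=b-m$. Then $M_\gamma\cong M_{\gamma-k\al_i}=0$, and we are done.

If $b\le m$, take $k=1$. We get $M_{\gamma-\al_i}=0$, so $M_\gamma=\U(\fr_{\{i\}})_\gamma v$ by the PBW theorem. The operator $s=\exp(e_i)\exp(-f_i)\exp(e_i)$ acts compatibly on $\fr_{\{i\}}$ and on $M$, and it maps $M_\eta$ onto $M_{s_i\eta+m\al_i}$. Hence $\cU_\eta\,sv\subset sM_{s_i\eta}$ for all $\eta$, so $\cU sv$ is a quotient of $M(y\circ s_i)$. The pair $(y\circ s_i,s_i\gamma)$ satisfies the hypotheses, and $\hgt s_i\gamma<\hgt\gamma$. By induction,
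\[
sM_\gamma\subset\cU_{s_i\gamma}\,sv=\cR_{s_i\gamma}\,sv=s\cR_\gamma v .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:relations}
The module $M(y)$ is defined by the relations $\cR_\gamma v=0$ for all $\gamma$ with $\ka_y(\gamma)<0$.
\end{thm}

\begin{proof}
Suppose that the module with these relations has a weight at which $\ka_y<0$. Factoring out the weights of larger height, we get a finite-dimensional quotient $M$ that still has such a weight. Consider the polyhedron of all $y'$ with $\ka_{y'}\ge0$ on the weights of $M$. It has nonempty interior, since it contains a neighborhood of a large multiple of $\hgt$. It does not contain $y$, so $y$ violates the inequality of some facet.

Thus $M$ has a weight $\gamma$ with $\ka_y(\gamma)<0$ such that the hyperplane $\ka_{y'}(\gamma)=0$ contains a facet. Outside countably many hyperplanes of this facet, $y'$ satisfies the hypotheses of Lemma~\ref{lem:wall}. As $M$ is a quotient of $M(y')$, we get $M_\gamma=\cR_\gamma v=0$, a contradiction.
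\end{proof}

\section{Standard modules}\label{sec:standard}

In this section we realize the modules of \cite{FKhM} in the form $M(y)$ and prove their $\Ext$-orthogonality. The two orders are treated together.

\subsection{Definitions}
Choose $x_+\in P\otimes\bR$ with $0<(x_+,\al^\vee)<1$ for all $\al\in\Phi_+$, and put $x_-=-w_0^Jx_+$. We take $x_+$ generic, so that the functions $c_\pm(\mu)=|\mu-x_\pm|^2$ are injective on $P$. Note that $c_\mp(\la^*)=c_\pm(\la)$. The roots that are positive on $x_\pm$ form the sets
\[
\Psi_+=\Phi_+,\qquad\Psi_-=\Phi_{J+}\cup(\Phi_-\setminus\Phi_J).
\]
Put $\hat e_\al=e_\al$ for $\al\in\Phi_+$ and $\hat e_\al=e_\al z$ for $\al\in\Phi_-$. The real root vectors of $\fn$ are then the $\hat e_\al z^k$ with $k\ge0$.

\begin{dfn}[\cite{FKhM}]\label{def:modules}
Let $\la\in P_J^-$. For $\al\in\Phi$ put $N_\al=1-(\la,\al^\vee)$ if $\al\in\Psi_\pm$ and $N_\al=-(\la,\al^\vee)$ otherwise. An exponent $N_\al\le0$ is read as $1$. The graded $\cP_J$-module $\Delta_\la^\pm$ is generated by a vector $v$ of weight $\la$ and degree $0$, with the relations
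\[
f_iv=0\ \ (i\in J),\qquad
\hat e_\al z^k\,v=0\ \ (\al\in\sigma_\la\Phi_-,\ k\ge0),\qquad
\hat e_\al^{N_\al}v=0\ \ (\al\in\sigma_\la\Phi_+).
\]
The module $\oD_\la^\pm$ is its quotient by the relations $z\fh[z]\,v=0$. We put
\[
\nabla_\la^\pm=(\Delta_{\la^*}^\mp)^\vee,\qquad\oN_\la^\pm=(\oD_{\la^*}^\mp)^\vee .
\]
\end{dfn}

In the notation of \cite{FKhM}, $\Delta^+_\la=\mathbb D_\la$, $\oD^+_\la=D_\la$, $\Delta^-_\la=\mathbb U_\la$ and $\oD^-_\la=U_\la$. From now on we fix a sign and omit it when possible.

\begin{prop}\label{prop:ball}
Let $y=(x-\la,\cdot)$. After shifting the weights by $\la$, the $\fn$-module $M(y)$ is isomorphic to $\Delta_\la$. For each $d$ and all small $\epsilon>0$, the module $M(y-\epsilon\deg)$ agrees with $\oD_\la$ in degrees at most $d$.
\end{prop}

\begin{proof}
Let $\beta$ be a real root of $\fn$ with finite part $\al$, and let $k\ge1$. Then $\ka_y(k\beta)<0$ means $k>(x-\la,\al^\vee)$, that is, $k\ge N_\al$. Also $\ka_y$ vanishes on $\bZ\delta$. By Theorem~\ref{thm:relations}, $M(y)$ is defined by the relations
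\begin{equation}\label{eq:allrel}
(\hat e_\al z^k)^{N_\al}v=0\qquad(\al\in\Phi,\ k\ge0).
\end{equation}
For $\al\in\sigma_\la\Phi_-$ we have $N_\al=1$. For $i\in J$ we have $\lfloor y(\al_i^\vee)\rfloor=-(\la,\al_i^\vee)\ge0$. So Lemma~\ref{lem:int} makes $M(y)$ a $\cP_J$-module that satisfies the relations of $\Delta_\la$.

Conversely, $\Delta_\la=\cU v$ because $f_iv=0$. It remains to check \eqref{eq:allrel} in $\Delta_\la$ for $\al\in\sigma_\la\Phi_+$. The subalgebra generated by the $\hat e_{\pm\al}z^k$ is isomorphic to $\bC e\oplus z\,\mathfrak{sl}_2[z]$, with $e=\hat e_\al$. In these terms $e^Nv=0$ and $fz^k\,v=0$ for $k\ge1$, where $N=N_\al$.

The universal module with these two relations is the quotient of $\U(z\,\mathfrak{sl}_2[z])\otimes\bC^N$ by the submodule generated by the vectors $fz^k\otimes v$. These vectors are killed by $f$, so the quotient is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. Its lowest weight is $1-N$ by the PBW theorem, so $N+1$ is not a weight. Therefore $(ez^k)^Nv=0$, as required.

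Finally, replace $y$ by $y-\epsilon\deg$. Since $(x,\al^\vee)\notin\bZ$, this does not change the relations \eqref{eq:allrel} in degrees at most $d$. It adds the relations $z\fh[z]\,v=0$, and the same argument applies.
\end{proof}

\subsection{Weights and homology}
For $y$ as above and $\mu\in\la+Q$ we have $\ka_y(\mu-\la+k\delta)=\frac12(c(\la)-c(\mu))$. So Proposition~\ref{prop:ball}, Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:HS} give the following.

\begin{cor}\label{cor:ball}
The modules $\Delta_\la$ and $\oD_\la$ are bounded objects of $\fM$, and:
\begin{enumerate}
\item all $\fh$-weights $\mu$ of $\Delta_\la$ satisfy $c(\mu)\le c(\la)$, and the $\la$-weight space of $\oD_\la$ is $\bC v$;
\item for $p\ge1$, all constituents $\mu$ of $H_p(\fr,\Delta_\la)$ satisfy $c(\mu)>c(\la)$;
\item for $p\ge0$, all constituents $\mu$ of $H_p(\fr,\oD_\la)$ satisfy $c(\mu)\ge c(\la)$.
\end{enumerate}
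\end{cor}

The next lemma passes from balls to the Cherednik orders.

\begin{lem}\label{lem:linkage}
All constituents $\mu$ of $\Delta_\la$ and of $\nabla_\la$ satisfy $\mu\preceq\la$.
\end{lem}

\begin{proof}
By duality it suffices to treat $\Delta_\la$. We show that $\bar\mu\preceq\la$ for every $\fh$-weight $\mu$ of $\Delta_\la$, by descending induction on $c(\mu)$. We may assume $\mu\ne\la$, so that $c(\mu)<c(\la)$.

Take a nonzero homogeneous $\phi\in\Delta_\la^\vee$ of weight $-\mu$, and put $y'=(\mu-x,\cdot)$. If $\gamma$ has finite part $\gamma_0$, then $\ka_{y'}(\gamma)=\frac12(c(\mu)-c(\mu-\gamma_0))$. Since $v$ generates $\Delta_\la$, the module $\cU\phi$ has the $\fh$-weight $-\la$. So it is not a quotient of $M(y')$. By Theorem~\ref{thm:relations}, $e_\beta^k\phi\ne0$ for some real root $\beta$ with $\ka_{y'}(k\beta)<0$.

Let $\al$ be the finite part of $\beta$. Then $\mu'=\mu-k\al$ is a weight of $\Delta_\la$ with $c(\mu')>c(\mu)$. This inequality says that $k<(x-\mu',\al^\vee)$. Hence $k\le-(\mu',\al^\vee)$, with equality only if $\al\in\Psi$. If $k<-(\mu',\al^\vee)$, then $\mu$ lies strictly between $\mu'$ and $s_\al\mu'$, and $\mu\prec\mu'$ by (O1). Otherwise $\mu=s_\al\mu'$ with $\al\in\Psi$. Then either $\al\in\Phi_J$ and $\bar\mu=\bar\mu'$, or $\mu\prec\mu'$ by (O2). In all cases $\bar\mu\preceq\bar\mu'\preceq\la$, by (O3) and induction.
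\end{proof}

\subsection{Orthogonality}

\begin{prop}\label{prop:orth}
The groups $\Ext^p(\Delta_\la,\oN_\mu\{k\})$ and $\Ext^p(\oD_\la,\nabla_\mu\{k\})$ are one-dimensional if $p=k=0$ and $\la=\mu$. Otherwise they are zero.
\end{prop}

\begin{proof}
By \eqref{eq:sym}, the second statement is the first one for the opposite sign. We prove the first. By Corollary~\ref{cor:ball}(1), the constituents $\nu$ of $\oN_\mu$ satisfy $c(\nu)\le c(\mu)$, and $L_\mu$ occurs once.

Suppose $c(\mu)\le c(\la)$. By Corollary~\ref{cor:ball}(2), only the term $\bP_\la$ of the minimal resolution of $\Delta_\la$ has nonzero maps to shifts of $\oN_\mu$. These maps count the occurrences of $L_\la$ in $\oN_\mu$, which gives the claim.

Suppose $c(\mu)>c(\la)$. By \eqref{eq:sym}, the groups in question are $\Ext^p(\oD^\mp_{\mu^*},(\Delta^\pm_\la)^\vee\{k\})$. On the constituents of $(\Delta^\pm_\la)^\vee$ we have $c_\mp\le c_\pm(\la)<c_\mp(\mu^*)$. So these groups vanish by Corollary~\ref{cor:ball}(3) and \eqref{eq:minimal}.
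\end{proof}

\begin{cor}\label{cor:S1}
Condition {\rm(S1)} holds. The modules $\Delta_\la$, $\oD_\la$, $\nabla_\la$ and $\oN_\la$ are the standard, proper standard, costandard and proper costandard modules.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:orth}, $\Hom(\Delta_\la,\oN_\mu/L_\mu)$ surjects onto $\Ext^1(\Delta_\la,L_\mu)$. By Lemma~\ref{lem:linkage}, the former vanishes unless $\la\prec\mu$. So the kernel of $\bP_\la\to\Delta_\la$ is generated by copies of $L_\mu$ with $\mu\succ\la$. Together with Lemma~\ref{lem:linkage}, this gives $\Delta_\la=\bP_\la^\Sigma$ whenever $\la$ is maximal in $\Sigma$.

The nonzero vectors $hz^k\,v$ generate further copies of $L_\la$. By Corollary~\ref{cor:ball}(1), $\oD_\la$ is therefore the largest quotient of $\Delta_\la$ containing $L_\la$ once. The costandard statements are dual.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

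What remains is a formal consequence of Section~\ref{sec:standard}.

\subsection{Stratification}

\begin{lem}\label{lem:filt}
Let $\Sigma$ be a finite lower set, and let $M\in\fM_\Sigma$ be bounded, with $\Ext^1(M,\oN_\mu)=0$ for all $\mu\in\Sigma$. Then $M$ has a finite filtration by direct sums of shifted standard modules. Moreover, if $\nu$ is maximal in $\Sigma$, then the kernel $N$ of $M\to M^{\Sigma\setminus\nu}$ is a direct sum of shifts of $\Delta_\nu$.
\end{lem}

\begin{proof}
We use induction on $|\Sigma|$. The module $N$ is generated by copies of $L_\nu$, so $\Hom(N,\oN_\mu)=0$ for $\mu\in\Sigma\setminus\nu$. For these $\mu$ we get $\Ext^1(M/N,\oN_\mu)=0$. By induction, $M/N$ has a filtration as in the statement. Hence $\Ext^2(M/N,\oN_\mu)=0$ for all $\mu$ by Proposition~\ref{prop:orth}, and so $\Ext^1(N,\oN_\mu)=0$ for all $\mu\in\Sigma$.

By Corollary~\ref{cor:S1}, $\Delta_\nu$ is projective in $\fM_\Sigma$. So there is an exact sequence $0\to K\to F\to N\to0$, where $F$ is a direct sum of shifts of $\Delta_\nu$ and $K\subset\fr F$. By Proposition~\ref{prop:orth}, every map from $F$ to a shift of $\oN_\mu$ kills $\fr F$. Hence $\Hom(K,\oN_\mu)$ embeds in $\Ext^1(N,\oN_\mu)=0$ for all $\mu\in\Sigma$. So $K$ has no simple quotient, and $K=0$.
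\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Corollary~\ref{cor:S1}, only (S2) remains. It suffices to show that
\begin{equation}\label{eq:acyclic}
\Ext^p_\fM(\bP^\Sigma_\la,N)=0\qquad(p\ge1,\ \la\in\Sigma,\ N\in\fM_\Sigma),
\end{equation}
because then projective resolutions in $\fM_\Sigma$ compute $\Ext_\fM$.

For $p=1$ this holds since $\fM_\Sigma$ is closed under extensions. So Lemma~\ref{lem:filt} applies to $\bP_\la^\Sigma$, and $\Ext^p(\bP_\la^\Sigma,\oN_\mu)=0$ for all $p\ge1$ and all $\mu$. For $p\ge2$ and $\mu\in\Sigma$ we obtain, by induction on $p$,
\[
\Ext^p(\bP_\la^\Sigma,L_\mu)=\Ext^{p-1}(\bP_\la^\Sigma,\oN_\mu/L_\mu)=0 .
\]
Now \eqref{eq:acyclic} follows from \eqref{eq:minimal}.
\end{proof}

\subsection{Characters}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We use the order $\prec_+$. On $W^J$-invariant polynomials with coefficients in $\bQ((q))((t))$, consider the bilinear form $B(f,g)=[f(X)g(X^{-1})\Omega]_1$. Let $B_0$ be the form obtained by setting $t=0$ in $\Omega$. Put
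\[
d_\la=\ch D_\la,\quad\mathbf d_\la=\ch\mathbb D_\la,\quad
u_\la=(\ch U_{\la^*})(X^{-1}),\quad\mathbf u_\la=(\ch\mathbb U_{\la^*})(X^{-1}).
\]
By Lemma~\ref{lem:linkage}, each of these is a $\bZ[[q]]$-combination of the $\chi_\nu$ with $\nu\preceq\la$. The coefficient of $\chi_\la$ is nonzero, and it equals $1$ for $d_\la$ and $u_\la$.

For any two of the modules $\Delta^\pm_\la$, $\oD^\pm_\mu$, the homology in \eqref{eq:sym} is computed by the complex $(\Lambda\fr\otimes M\otimes N)^\fl$. It is finite-dimensional in each degree. By Weyl's formula, its graded Euler characteristic is
\[
C(q)\,[\ch M\,\ch N\,\Omega|_{t=0}]_1,\qquad C(q)=|W^J|^{-1}\prod_{k\ge1}(1-q^k)^n .
\]
So Proposition~\ref{prop:orth} gives
\[
B_0(\mathbf d_\la,u_\mu)=B_0(d_\la,\mathbf u_\mu)=\delta_{\la\mu}/C(q).
\]
Therefore $B_0$ is nondegenerate on the span of $\{\chi_\nu:\nu\prec\la\}$, and
\begin{equation}\label{eq:t0}
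B_0(d_\la,\chi_\nu)=0=B_0(\chi_\nu,u_\la)\qquad(\nu\prec\la).
\end{equation}

Put $E=E_\la^J(X,q,t)$ and $E'=E^J_\la(X,q^{-1},t^{-1})$. The definition \eqref{eq:E} implies
\[
B(E,\chi_\nu)=0=B(\chi_\nu,E')\qquad(\nu\prec\la).
\]
These are two finite linear systems for the lower coefficients of $E$ and $E'$. Their matrices are the Gram matrix $(B(\chi_\mu,\chi_\nu))_{\mu,\nu\prec\la}$ and its transpose. All their entries and right-hand sides lie in $\bQ((q))[[t]]$, and the Gram matrix is invertible modulo $t$. Hence the coefficients of $E$ and $E'$ lie in $\bQ((q))[[t]]$. Their values at $t=0$ are the unique solutions of the specialized systems. By \eqref{eq:t0}, we get $E|_{t=0}=d_\la$ and $E'|_{t=0}=u_\la$, which is the theorem.
\end{proof}

\begin{rem}
The characters $\mathbf d_\la$ and $\mathbf u_\la$ also satisfy \eqref{eq:t0}. So they are equal to $d_\la$ and $u_\la$ multiplied by the characters of the corresponding extremal weight spaces. By Nakayama's lemma, $\mathbb D_\la$ and $\mathbb U_\la$ are free over their endomorphism algebras.
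\end{rem}

\subsection{Functions on the parahoric group}
Let $G$ be the simply connected group of $\fg$. The group $\mathbf P_J\subset G[[z]]$ is the preimage of the parabolic subgroup with Lie algebra $\fp_J$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By the classical Peter--Weyl theorem for the Levi factor, the coalgebra $\bC[\mathbf P_J]$ is the restricted dual of the algebra with local units
\[
A=\U(\fr)\otimes\bigoplus_{\nu\in P_J^-}\End L_\nu ,
\]
whose graded modules form $\fM$. Let $\pi_\nu\in\End L_\nu$ be the projection onto the lowest weight line. Then $A\pi_\nu=\bP_\nu$, and $(\pi_\nu A)^\vee$ is the injective hull of $L_\nu$. For a finite lower set $\Sigma$ put $A_\Sigma=A/(\pi_\nu:\nu\notin\Sigma)$. The subbimodules $\cF_\Sigma=A_\Sigma^\vee$ exhaust $\bC[\mathbf P_J]$.

Let $\la$ be maximal in $\Sigma$. By (S1), $A_\Sigma\pi_\la=\Delta_\la$ and $\pi_\la A_\Sigma=\nabla_\la^\vee$. So $\cA_\la=\pi_\la A_\Sigma\pi_\la$ is the endomorphism algebra of both modules. As a left module, $A_\Sigma$ is a finite direct sum of modules $\bP^\Sigma_\nu$. By Lemma~\ref{lem:filt}, the kernel $N$ of $A_\Sigma\to A_{\Sigma\setminus\la}$ is a direct sum of shifts of $\Delta_\la$. For such a module, the multiplication map $\Delta_\la\otimes_{\cA_\la}\pi_\la N\to N$ is bijective. Since $\pi_\la N=\pi_\la A_\Sigma$, we obtain an isomorphism of bimodules
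\[
\cF_\Sigma/\cF_{\Sigma\setminus\la}=N^\vee\cong(\Delta_\la\otimes_{\cA_\la}\nabla_\la^\vee)^\vee .
\]
To get the required filtration, enumerate $P_J^-$ compatibly with the order and take the initial segments as the sets $\Sigma$.
\end{proof}

The layer $N$ does not depend on $\Sigma$, so $\cF_\Sigma$ is the sum of the $\cF_\la:=\cF_{\{\mu\preceq\la\}}$ over $\la\in\Sigma$. The layers can therefore also be written as $\cF_\la/\sum_{\mu\prec\la}\cF_\mu$, as in \cite{FKhM}.

\begin{rem}
The results of \cite{FKhM} for the finite-dimensional algebra $\fp_J$ are the degree zero parts of the above. Indeed, $\fp_J$-modules are the $\cP_J$-modules concentrated in degree zero. The degree zero part of a nonnegatively graded projective resolution in $\fM$ or $\fM_\Sigma$ is a projective resolution in the corresponding category of $\fp_J$-modules. Finally, the degree zero part of $\cA_\la$ is $\bC$, and that of $\bC[\mathbf P_J]$ is the ring of functions on the parabolic subgroup.
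\end{rem}

\begin{thebibliography}{FKhMO}

\bibitem[ABRR]{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, \emph{Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. 44 (1998), 201--214.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[CI]{CI} V.~Chari, B.~Ion, \emph{BGG reciprocity for current algebras}, Compos. Math. 151 (2015), 1265--1287.

\bibitem[ChKa]{ChKa} I.~Cherednik, S.~Kato, \emph{Nonsymmetric Rogers--Ramanujan sums and thick Demazure modules}, Adv. Math. 374 (2020).

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. 391 (1988), 85--99.

\bibitem[FKM]{FKM} E.~Feigin, S.~Kato, I.~Makedonskyi, \emph{Representation theoretic realization of non-symmetric Macdonald polynomials at infinity}, J. Reine Angew. Math. 764 (2020), 181--216.

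\bibitem[FKhM]{FKhM} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, \emph{Parahoric Lie algebras and parasymmetric Macdonald polynomials}, arXiv:2311.12673.

\bibitem[FKhMO]{FKhMO} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, D.~Orr, \emph{Peter--Weyl theorem for Iwahori groups and highest weight categories}, Transform. Groups (2025), arXiv:2307.02124.

\bibitem[FeMa]{FeMa} E.~Feigin, I.~Makedonskyi, \emph{Generalized Weyl modules, alcove paths and Macdonald polynomials}, Selecta Math. 23 (2017), 2863--2897.

\bibitem[FMO]{FMO} E.~Feigin, I.~Makedonskyi, D.~Orr, \emph{Generalized Weyl modules and nonsymmetric $q$-Whittaker functions}, Adv. Math. 330 (2018), 997--1033.

\bibitem[Ga]{Ga} H.~Garland, \emph{Dedekind's $\eta$-function and the cohomology of infinite dimensional Lie algebras}, Proc. Nat. Acad. Sci. USA 72 (1975), 2493--2495.

\bibitem[Jo]{Jo} A.~Joseph, \emph{On the Demazure character formula}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 389--419.

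\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. 201 (1989), 19--31.

\bibitem[Kat]{Kat} S.~Kato, \emph{Higher level BGG reciprocity for current algebras}, arXiv:2207.07447.

\bibitem[Kh]{Kh} A.~Khoroshkin, \emph{Highest weight categories and Macdonald polynomials}, arXiv:1312.7053.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem[Po]{Po} P.~Polo, \emph{Vari\'et\'es de Schubert et excellentes filtrations}, Ast\'erisque 173--174 (1989), 281--311.

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. 208 (1991), 209--223.

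\bibitem[Sch]{Sch} P.~Schl\"osser, \emph{Intermediate Macdonald polynomials and their vector versions}, SIGMA (2026), Paper 057, arXiv:2310.17362.

\bibitem[Te]{Te} C.~Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. 173 (1995), 265--311.

\end{thebibliography}

\end{document}
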